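\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Narrow corners in dense subsets of $\mathbf{P}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP_N$ be the set of primes up to $N$ and let $d\ge2$. We show that a subset of $\PP_N^d$ of relative density $\alpha$ contains at least $C(\alpha)HN^d/(\log N)^{2d}$ corners $\{x,x+te_1,\dots,x+te_d\}$ with $0<|t|\le H$, whenever $(\log N)^{d2^{d-2}+1/2+\eps}\le H\le N$. In the plane the exponent is $5/2+\eps$, while no exponent below $2$ is possible. There we also obtain a constant $C(\alpha)$ that is quasipolynomial in $\alpha$, which is the best possible shape. The main new tool is a generalized von Neumann inequality proved by taking two successive traces.
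\end{abstract}

\maketitle

\section{Introduction}

Green and Tao \cite{GT1} proved that every set of primes of positive relative density contains arbitrarily long arithmetic progressions. The multidimensional theorem of Furstenberg and Katznelson \cite{FK} is harder to carry over to the primes $\PP$, because points of $\PP^d$ that share a coordinate are far from independent. The basic configuration in which this happens is the \emph{corner} $\{x,x+te_1,\dots,x+te_d\}$, $t\neq0$. We call $|t|$ its \emph{side}. Magyar and Titichetrakun \cite{MT} showed that a set $A\subseteq\PP_N^d$ of relative density $\alpha$ contains at least $C(\alpha)N^{d+1}/(\log N)^{2d}$ corners, with a constant coming from the hypergraph removal lemma. Arbitrary configurations were treated by Cook, Magyar and Titichetrakun \cite{CMT}, by Tao and Ziegler \cite{TZ1}, and by Fox and Zhao \cite{FZ}.

These results leave open how small the corners can be taken and how large $C(\alpha)$ is. In one dimension, Tao and Ziegler \cite{TZ2} found $k$-term progressions whose difference is at most a power of $\log N$. Shao obtained the exponent $(k-1)2^{k-2}$ in \cite{Sh1}, and recently $k2^{k-3}+\eps$ in \cite{Sh2}. Lott, Magyar, Petridis and Pintz \cite{LMPP} gave a bound in $\PP^d$ with an unspecified exponent, for configurations in which no two points share a coordinate. This excludes corners. In the plane, the corners theorem of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS} is strong enough to apply to $A$ as a subset of $[N]^2$. It produces a corner of side $\exp(O((\log\log N)^{600}))$, and it loses a factor of the same size in the count.

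Our first result counts corners of polylogarithmic side in every dimension. Put
\[
L=d\,2^{d-2}+\tfrac12 .
\]

\begin{thm}\label{main}
Let $d\ge2$ and $0<\alpha,\eps\le1$. There is a constant $C(\alpha)>0$, depending also on $d$ and $\eps$, such that for $N\ge N_0(\alpha,d,\eps)$ and $(\log N)^{L+\eps}\le H\le N$, every $A\subseteq\PP_N^d$ with $|A|\ge\alpha|\PP_N|^d$ contains at least
\begin{equation}\label{count}
C(\alpha)\,\frac{HN^d}{(\log N)^{2d}}
\end{equation}
corners of side at most $H$.
\end{thm}

The case $H=N$ is the theorem of \cite{MT}. In the plane, where $L=5/2$, we also determine the shape of the constant. Throughout, $\kappa=600$ is the exponent of \cite{JLLOS}.

\begin{thm}\label{plane}
Let $d=2$. There are $C,c>0$, depending only on $\eps$, with the following properties.
\begin{enumerate}
\item[(i)] Theorem \ref{main} holds with $C(\alpha)=\exp(-C\log^{\kappa}(3/\alpha))$.
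\item[(ii)] If $N\ge N_0(\eps)$ and $\exp((\log N)^\eps)\le H\le N$, then the bound \eqref{count} holds for every $\alpha\ge\exp(-c(\log H)^{1/\kappa})$, with $C(\alpha)=\exp(-C\log^{\kappa^2}(3/\alpha))$.
\end{enumerate}
\end{thm}

Up to the value of $c$, the range of $\alpha$ in (ii) is the range in which \cite{JLLOS} finds a single corner in a subset of $[H]^2$. The next statement shows how much room is left.

\begin{prop}\label{limits}
$\PP_N^d$ has $O(HN^d/(\log N)^{2d})$ corners of side at most $H$. For every $\alpha<1$ and large $N$, some subset of relative density at least $\alpha$ has no corner of side at most $c(1-\alpha)(\log N)^d$. For $d=2$ and small $\alpha$, any valid constant satisfies $C(\alpha)\le\exp(-c\log^2(1/\alpha))$.
\end{prop}

Thus \eqref{count} has the right order in $H$ and $N$, and the constant in Theorem \ref{plane} is optimal apart from the power of $\log(1/\alpha)$. We expect Theorem \ref{main} to hold with $d$ in place of $L$. We do not prove this, even in the plane, where the gap between $2$ and $5/2$ remains.

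We work in the weighted hypergraph model of \cite{MT}, which goes back to Solymosi \cite{So}. After $d$ applications of the Cauchy--Schwarz inequality one is left with a box norm that is restricted to a sparse family of boxes. For small $H$ almost no box belongs to this family, and a further application is useless. Shao \cite{Sh2} had the idea of discarding degenerate parameter values and replacing the last applications of Cauchy--Schwarz by a high trace. We use this idea twice, the second time for an operator that acts on long cycles. The first trace glues boxes into a closed ladder, and the second glues ladders into a torus. In the plane, each box of the torus costs five primes and brings two free variables, which explains the exponent $5/2$. The octahedra of \cite{Sh1} and the double cones over a cycle of \cite{Sh2} would lead to $4$ and $3$. No other surface does better in this count: by Euler's formula, a closed triangulated surface with $v$ vertices in our tripartite graph involves at least $5v/2-3$ forms that must be prime.

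For Theorem \ref{plane} we can afford neither the removal lemma nor the $W$-trick. Instead we construct a dense subset of the square of a cyclic group to which \cite{JLLOS} applies. The construction uses Green's smoothing by Bohr sets \cite{Gr}, the sampling argument of Croot and Sisask \cite{CS}, and an $L^2$ bound of the kind introduced by Helfgott and de Roton \cite{HdR}.

\subsection{Notation}
We write $[N]=\{1,\dots,N\}$ and $\PP_N=\PP\cap[N]$. We fix $d$, $\eps$ and an even integer $m\ge4$ with
\[
L/(1-2/m)\le L':=L+\eps/4 .
\]
The constants $C,c>0$, which may change from line to line, and all implied constants depend only on $d$ and $\eps$ unless indicated. The symbol $\E$ denotes an average or an expectation.

For a real function $f$ on a product of finite probability spaces, let
\[
\|f\|_\cut=\sup\Big|\int f\prod_j u_j\Big|,
\]
where $|u_j|\le1$ and $u_j$ does not depend on the $j$th variable. The dual norm is $\|\cdot\|_\cut^*$. For two tuples $x^0,x^1$ and a vector $\omega$ of zeros and ones, $x^\omega$ is the tuple with entries $x_j^{\omega_j}$.

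\section{Weighted hypergraphs and box norms}

\subsection{Hypergraph setting}
Let $M$ be a positive integer. A \emph{weight system} consists of functions $\nu_1,\dots,\nu_d:\Z\to[0,\infty)$ with $\bar\nu_i:=\E_{x\in[M]}\nu_i(x)>0$. We give $X_i=[M]$ the probability measure $\mu_i$ proportional to $\nu_i$, we give $X=\prod_iX_i$ the product measure $\mu$, and we give $Z=[dM]$ the uniform measure. Integrals are taken with respect to these measures.

A \emph{simplex} is a point $(x,z)\in X\times Z$. Its $0$th face is $x$, and for $1\le i\le d$ its $i$th face is obtained by omitting $x_i$. The $i$th face carries the weight
\[
V_i(x,z)=\nu_i\Big(z-\sum_{j\ne i}x_j\Big),
\]
and we set $V_0=1$. For functions $f_i$ of the $i$th face, put
\[
\Lambda(f_0,\dots,f_d)=\int f_0f_1\cdots f_d .
\]
To a set $B\subseteq[M]^d$ we attach the functions
\[
f_0^B=\1_B,\qquad f_i^B(x,z)=V_i(x,z)\1_B(x+te_i),\quad\text{where } t=z-\sum_jx_j .
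\]
Note that $f_i^B$ does not depend on $x_i$. The number $\Lambda(B)=\Lambda(f_0^B,\dots,f_d^B)$ is a weighted count of the corners of $B$, including the trivial ones with $t=0$. For any set $E$ of $i$th faces, $i\ge1$, a change of variable gives
\begin{equation}\label{trivial}
\mu\Big\{x\in B:\ \text{the $i$th face of }\big(x,\textstyle\sum_jx_j\big)\text{ is in }E\Big\}=\displaystyle\frac{d}{\bar\nu_i}\int f_i^B\1_E .
\end{equation}

A \emph{cell} is a triple $(x^0,x^1,z)\in X\times X\times Z$, and $z$ is its \emph{apex}. Its \emph{forms of colour $i$} are the two vertex forms $x_i^0,x_i^1$ and the $2^{d-1}$ face forms $z-\sum_{j\ne i}x_j^{\omega_j}$. The cell is \emph{generic} if any two forms of the same colour take different values. Let
\[
U(x^0,x^1,z)=\prod_{i=1}^d\ \prod_{\omega\in\{0,1\}^{[d]\setminus\{i\}}}V_i(x^\omega,z),\qquad
\theta(x^0,x^1)=\E_{z\in Z}\,\1_{\text{generic}}\,U(x^0,x^1,z).
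\]
We single out the first two coordinates. Write $x^0=(a,b,u^0)$, $x^1=(a',b',u^1)$ and $u=(u^0,u^1)$, so that $u$ is absent if $d=2$. Then $\theta=\theta_u(a,b;a',b')$ is symmetric in the pairs $(a,b)$ and $(a',b')$.

Given $(a_r,b_r)\in X_1\times X_2$ for $r\in\Z/m\Z$, we form the two \emph{rails}
\[
\gamma=(a_1,b_2,a_3,\dots,b_m),\qquad \gamma'=(b_1,a_2,b_3,\dots,a_m),
\]
and we define the following function of the two variables $\gamma,\gamma'$:
\[
\Theta_u(\gamma,\gamma')=\prod_{r\in\Z/m\Z}\theta_u(a_{r-1},b_{r-1};a_r,b_r).
\]
The $m$ cells that occur here, each with its own apex, form a \emph{ladder}.

\begin{definition}
Let $0<\eta\le1/2$. A weight system is \emph{$\eta$-pseudorandom} if the following hold.
\begin{enumerate}
\item[(P1)] Each $\bar\nu_i$, and the integral of each subproduct of $U$, is within $\eta$ of $1$. The integral of $U$ over the non-generic cells is at most $\eta$.
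\item[(P2)] $\|V_i-1\|_\cut\le\eta$ for $1\le i\le d$, where $V_i$ is regarded as a function of the $i$th face.
\item[(P3)] $\int\|\Theta_u-1\|_\cut\,du\le\eta$.
\end{enumerate}
\end{definition}

Until Section \ref{sec:proof} the weight system is assumed to be $\eta$-pseudorandom.

\subsection{Basic properties of the box norm}
For $f:X\to\R$ let $\|f\|_\Box^{2^d}=\int\prod_{\omega\in\{0,1\}^d}f(x^\omega)$. By fixing $x^1$ one sees that
\begin{equation}\label{boxcut}
\|f\|_\Box^{2^d}\le\|f\|_\cut\qquad\text{if }|f|\le1 .
\end{equation}
We also need the standard weighted form of the Cauchy--Schwarz inequality.

\begin{lem}\label{cs}
Let $J\subseteq[d]$, let $Y$ be a finite probability space, and let $\phi$, $F_j$, $W_j$ $(j\in J)$ be functions on $\prod_{j\in J}X_j\times Y$. Suppose that $F_j$ and $W_j$ do not depend on $x_j$, that $|F_j|\le W_j$, and that for each $j$ every subproduct of $\prod_{\omega\in\{0,1\}^{J\setminus\{j\}}}W_j(x^\omega,y)$ has integral $O(1)$. Then
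\[
\Big|\int\phi\prod_{j\in J}F_j\Big|^{2^{|J|}}\ll\int\prod_{\omega\in\{0,1\}^J}\phi(x^\omega,y)\ \prod_{j\in J}\ \prod_{\omega\in\{0,1\}^{J\setminus\{j\}}}W_j(x^\omega,y).
\]
\end{lem}

\begin{proof}
For $I\subseteq J$, double only the variables $x_j$ with $j\in I$, and put
\[
S_I=\int\prod_{\omega\in\{0,1\}^I}\Big(\phi\prod_{j\in J\setminus I}F_j\Big)(x^\omega,y)\ \prod_{j\in I}\ \prod_{\omega\in\{0,1\}^{I\setminus\{j\}}}W_j(x^\omega,y).
\]
Let $j\in J\setminus I$. Take the copies of $F_j$ outside the integral over $x_j$, bound them by the corresponding copies of $W_j$, and apply Cauchy--Schwarz with the product of these as weight. This gives $S_I^2\ll S_{I\cup\{j\}}$, and the lemma follows by iteration.
\end{proof}

\subsection{A generalized von Neumann inequality}

\begin{thm}\label{gvn}
If $|f_i|\le V_i$ for $0\le i\le d$, then $|\Lambda(f_0,\dots,f_d)|^{2^dm}\ll\|f_0\|_\cut+\eta$.
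\end{thm}

\begin{proof}
Let $h_u(a,b)=\prod_{\omega\in\{0,1\}^{d-2}}f_0(a,b,u^\omega)$, so that $|h_u|\le1$. Let $K_u$ be the self-adjoint operator on $L^2(\mu_1\times\mu_2)$ with kernel
\[
K_u(a,b;a',b')=h_u(a,b')\,h_u(a',b)\,\theta_u(a,b;a',b').
\]
Lemma \ref{cs} with $J=[d]$ and $Y=Z$, together with (P1), gives
\[
|\Lambda|^{2^d}\ll\int U\prod_\omega f_0(x^\omega)=\int\langle h_u,K_uh_u\rangle\,du+O(\eta).
\]
Since $m$ is even,
\[
|\langle h_u,K_uh_u\rangle|^m\le\tr K_u^m=\int\sigma(\gamma)\,\sigma'(\gamma')\,\Theta_u(\gamma,\gamma')\le\int\sigma\int\sigma'+\|\Theta_u-1\|_\cut .
\]
Here $\sigma(\gamma)$ is the product of $h_u$ over the $m$ pairs of cyclically consecutive entries of $\gamma$, and $\sigma'(\gamma')$ is defined likewise. If $s_j\in[0,1]$ are the singular values of the kernel $h_u$, then
\[
\int\sigma=\int\sigma'=\sum_js_j^m\le\sum_js_j^4=\int h_u(a,b)h_u(a,b')h_u(a',b)h_u(a',b')\le1 .
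\]
The integral over $u$ of the last integral is $\|f_0\|_\Box^{2^d}$. H\"older's inequality, (P3) and \eqref{boxcut} now finish the proof.
\end{proof}

\section{The dual function estimate}

Theorem \ref{gvn} will let us dispose of $f_0$. The remaining faces are handled by the densification argument of Conlon, Fox and Zhao \cite{CFZ}. It is important that the apex $z$ is never doubled here, so that (P1) is enough. In this section $F_i$ is a function of the $i$th face with $|F_i|\le V_i+1$, for $1\le i\le d$.

\begin{lem}\label{dual}
Fix $j\in[d]$ and consider the dual function $\D=\int\prod_{i\ne j}F_i\,d\mu_j(x_j)$. Let $\D'$ be $\D$ truncated to the range $[-2^{d-1},2^{d-1}]$. Then
\[
\int(V_j+1)\D^2=2\int\D\D'+O(\eta^c).
\]
\end{lem}

\begin{proof}
Expand $\int(V_j-1)\D^2$ using two copies $x_j^0,x_j^1$ of $x_j$. Apply Lemma \ref{cs} with $J=[d]\setminus\{j\}$, $y=(x_j^0,x_j^1,z)$ and $\phi=V_j-1$, bounding the product of the two copies of $F_i$ by the product of the two copies of $V_i+1$. We obtain
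\[
\Big|\int(V_j-1)\D^2\Big|^{2^{d-1}}\ll\int\prod_\omega\big(V_j(x^\omega,z)-1\big)\prod_{i\ne j}\prod_\omega\big(V_i(x^\omega,z)+1\big),
\]
where $\omega$ ranges as in the definition of $U$. The integrand is a signed sum of subproducts of $U$ whose signs add up to zero. By (P1) the integral is $O(\eta)$.

Next, $|\D|\le\D^*:=\int\prod_{i\ne j}(V_i+1)\,d\mu_j$, and (P1) gives $\|\D^*-2^{d-1}\|_2^2\ll\eta$. Hence $\|\D\|_2\ll1$ and $\|\D-\D'\|_2\ll\eta^{1/2}$. Therefore $\int\D^2=\int\D\D'+O(\eta^{1/2})$.
\end{proof}

\begin{thm}\label{link}
For each $l\in[d]$ we have $\big|\int F_1\cdots F_d\big|\ll(\|F_l\|_\cut+\eta)^c$.
\end{thm}

\begin{proof}
We use induction on the number of $j\ne l$ with $\sup|F_j|>1$. If there is none, fix $x_l$ and use the definition of the cut norm. Otherwise take such a $j$. By Cauchy--Schwarz and Lemma \ref{dual},
\[
\Big|\int F_j\D\Big|^2\ll\int(V_j+1)\D^2\ll\Big|\int\D\D'\Big|+\eta^c .
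\]
Up to a constant, the last integral is the original one with $F_j$ replaced by $2^{1-d}\D'$. This function is bounded by $1$, so the induction hypothesis applies.
\end{proof}

\section{Transference principles}

\subsection{Transference to a dense hypergraph}
We use the sparse weak regularity lemma in the following form.

\begin{thm}[{\cite[Theorem 2.16]{CFZ}}]\label{weak}
For every $\xi>0$ there is $\eta>0$ with the following property. If $0\le f\le V$ on a product of $d$ finite probability spaces and $\|V-1\|_\cut\le\eta$, then there is a function $0\le g\le1$ with $\|f-g\|_\cut\le\xi$ and $\|g\|_\cut^*=O_\xi(1)$.
\end{thm}

In \cite{CFZ} the measures are uniform. For positive rational measures, replace each vertex by proportionally many copies, apply the uniform case, and average $g$ over the copies. The general case follows by taking a limit.

\begin{thm}\label{transfer}
Let $\xi>0$ and let $\eta$ be small in terms of $\xi$. If $0\le f_i\le V_i$ for $0\le i\le d$, then there are functions $0\le g_i\le1$ of the same faces with $\|f_i-g_i\|_\cut\le\xi$ and
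\[
|\Lambda(f_0,\dots,f_d)-\Lambda(g_0,\dots,g_d)|\le\xi .
\]
\end{thm}

\begin{proof}
By (P2) we may apply Theorem \ref{weak} to $f_0$ with a parameter $\xi_0$, and to $f_1,\dots,f_d$ with a parameter $\xi_1$. By Theorem \ref{gvn}, replacing $f_0$ by $g_0$ changes $\Lambda$ by $O((\xi_0+\eta)^c)$. Replacing the other functions then changes it by at most
\[
\|g_0\|_\cut^*\ \big\|\E_z(f_1\cdots f_d-g_1\cdots g_d)\big\|_\cut .
\]
Let $u_1,\dots,u_d$ be test functions for this cut norm. Since $u_i$ depends on neither $x_i$ nor $z$, we can absorb it into $f_i$ and $g_i$, and $\|(f_i-g_i)u_i\|_\cut\le\xi_1$. Telescoping and Theorem \ref{link} bound the cut norm by $O((\xi_1+\eta)^c)$. It remains to choose $\xi_0$, $\xi_1$ and $\eta$ small enough, in this order.
\end{proof}

\subsection{Transference to a dense set in the plane}
By \cite[Theorem 1.1 and the comment after it]{JLLOS}, a corner-free subset of $[Q]^2$ has density $O(\exp(-c(\log Q)^{1/\kappa}))$. The averaging argument of Varnavides \cite{Va} turns this into a count. In this subsection $G$ is a finite cyclic group. Norms, convolutions and Fourier coefficients on $G$ are defined by averages.

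\begin{lem}\label{varn}
If $B\subseteq G^2$ has density at least $\beta$, then the proportion of $(x,y,t)\in G^3$ with $(x,y),(x+t,y),(x,y+t)\in B$ is at least $\exp(-C\log^\kappa(3/\beta))$.
\end{lem}

\begin{proof}
Let $Q=\lceil\exp(C\log^\kappa(3/\beta))\rceil$. For random $x,y,t$, with probability at least $\beta/2$ the set $\{(i,j)\in[Q]^2:(x+it,y+jt)\in B\}$ has density at least $\beta/2$, and then it contains a corner. So a fixed corner $(i,j),(i+r,j),(i,j+r)$ occurs with probability at least $\beta/(4Q^3)$. The map $(x,y,t)\mapsto(x+it,y+jt,rt)$ is at most $Q$-to-one, so the required proportion is at least $\beta/(4Q^4)$.
\end{proof}

Now let $(x,a)$ and $(y,b)$ be independent random elements of $G\times[k]$. Let $\rho_x(u)=|G|\Pr(x=u)$ be the density of $x$, and suppose that $\|\rho_x\|_2,\|\rho_y\|_2\le\Delta$. Let
\begin{equation}\label{Tform}
T(i,j,z)=T_0(i,j)\,T_1(j,z)\,T_2(i,z)\qquad(i,j\in[k],\ z\in G),
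\end{equation}
where the three factors take values in $\{0,1\}$.

\begin{thm}\label{model}
If $\E\,T(a,b,x+y)\ge\beta$, then $\E_{z\in G}\E\,T(a,b,z)\ge\exp(-C\log^\kappa(3\Delta/\beta))$.
\end{thm}

\begin{proof}
For $u,v$ in the supports of $\rho_x,\rho_y$, choose $\tilde a(u)$ according to the law of $a$ given $x=u$, and $\tilde b(v)$ according to the law of $b$ given $y=v$, all independently. Consider the random set
\[
B=\{(u,v):\ \rho_x(u)\ge\beta/4,\ \ \rho_y(v)\ge\beta/4,\ \ T(\tilde a(u),\tilde b(v),u+v)=1\}.
\]
The expectation of $\E_{u,v}\,\rho_x(u)\rho_y(v)\1_B(u,v)$ is at least $\beta/2$. By Cauchy--Schwarz the expected density of $B$ is at least $\beta'=\beta^2/(4\Delta^4)$. Thus with probability at least $\beta'/2$ its density is at least $\beta'/2$. By Lemma \ref{varn}, the expected proportion of triples $(u,v,z)$ with $(u,v),(z-v,v),(u,z-u)\in B$ is at least $\exp(-C\log^\kappa(3\Delta/\beta))$.

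For such a triple, the three points give in turn $T_0(\tilde a(u),\tilde b(v))=1$, $T_1(\tilde b(v),z)=1$ and $T_2(\tilde a(u),z)=1$. So the same expected proportion is at most
\[
(4/\beta)^2\,\E_{u,v,z}\,\rho_x(u)\rho_y(v)\,\E\,T(\tilde a(u),\tilde b(v),z)=(4/\beta)^2\,\E_z\E\,T(a,b,z).\qedhere
\]
\end{proof}

To make $\Delta$ small we shall add random shifts to $x$ and $y$. The shifts come from the argument of Croot and Sisask \cite{CS}, run for all $k$ values of $a$ at once.

\begin{lem}\label{periods}
For $0<\xi\le1/2$ there is a set $S\subseteq G$ of density at least $\exp(-C\xi^{-2}\log^2(k\Delta/\xi))$ such that
\[
|\E\,T(a,b,x+y+s-s')-\E\,T(a,b,x+y)|\le\xi\qquad\text{for all }s,s'\in S.
\]
\end{lem}

\begin{proof}
Let $\Phi_i(u)=\E\,T(i,b,u+y)$, $\zeta=\xi^2/(16\Delta^2)$ and $r=\lceil8\xi^{-2}\log(2k/\zeta)\rceil$. Call $(\mathbf y,\mathbf b)\in G^r\times[k]^r$ \emph{accurate} if
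\[
\max_i\big|\Phi_i(u)-\E_{j\in[r]}T(i,b_j,u+y_j)\big|\le\xi/4
\]
for all but $2\zeta|G|$ values of $u$. By the inequalities of Hoeffding and Markov, $r$ independent copies of $(y,b)$ are accurate with probability at least $1/2$. By Cauchy--Schwarz and the pigeonhole principle, there is a $\mathbf b$ for which the accurate $\mathbf y$ have density at least $(4k^r\Delta^{2r})^{-1}$ in $G^r$. Hence for some $\mathbf y$ the set
\[
S=\{s\in G:\ (\mathbf y+(s,\dots,s),\mathbf b)\text{ is accurate}\}
\]
has at least this density. Let $s,s'\in S$. Outside a set of $u$ of density $4\zeta$, both $\Phi_i(u)$ and $\Phi_i(u+s-s')$ are within $\xi/4$ of $\E_jT(i,b_j,u+y_j+s)$, for all $i$. The probability that $x$ lies in the exceptional set is at most $\Delta(4\zeta)^{1/2}=\xi/2$. So $|\E\,\Phi_a(x+s-s')-\E\,\Phi_a(x)|\le\xi$.
\end{proof}

\section{A relative removal lemma}

The hypergraph removal lemma is due to Gowers \cite{Go} and to Nagle, R\"odl, Schacht and Skokan \cite{NRS,RS}. We need Tao's version \cite{Ta}, which controls the removed sets. Say that sets $E_0,\dots,E_d$ \emph{cover} if for every simplex there is an $i$ such that its $i$th face lies in $E_i$.

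\begin{thm}[{see \cite[Theorem 2.11]{CFZ}}]\label{removal}
For every $\beta>0$ there is $\delta>0$ with the following property. If $0\le g_i\le1$ and $\Lambda(g_0,\dots,g_d)\le\delta$, then there are covering sets $E_i$ with $\int g_i\1_{E_i}\le\beta$ and $\|\1_{E_i}\|_\cut^*=O_\beta(1)$.
\end{thm}

In the cited statement the measures are uniform, and $\1_{E_i}$ is a sum of $O_\beta(1)$ products of indicator functions, each omitting one variable. To pass to our measures, replace vertices by copies as before, and then keep one random copy of each vertex. This preserves the covering property, the form of $\1_{E_i}$, and the expectation of $\sum_i\int g_i\1_{E_i}$.

\begin{thm}\label{relremoval}
For every $\beta>0$ there are $\delta,\eta>0$ such that the following holds for $\eta$-pseudorandom weight systems. If $0\le f_i\le V_i$ and $\Lambda(f_0,\dots,f_d)\le\delta$, then there are covering sets $E_i$ with $\int f_i\1_{E_i}\le\beta$ for $0\le i\le d$.
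\end{thm}

\begin{proof}
Let $2\delta$ be the constant of Theorem \ref{removal} for $\beta/2$. Take the functions $g_i$ of Theorem \ref{transfer} with $\xi\le\delta$, and apply Theorem \ref{removal} to them. Then $\int f_i\1_{E_i}\le\beta/2+O_\beta(\xi)$, which is at most $\beta$ if $\xi$ is small.
\end{proof}

\begin{cor}\label{relcorners}
For every $\beta>0$ there are $\delta,\eta>0$ such that, for $\eta$-pseudorandom weight systems, $\mu(B)\ge\beta$ implies $\Lambda(B)\ge\delta$.
\end{cor}

\begin{proof}
Apply Theorem \ref{relremoval} to the functions $f_i^B$, with $\beta/(3d^2)$ in place of $\beta$. If $\Lambda(B)<\delta$ we obtain covering sets. For every $x\in B$, some face of $(x,\sum_jx_j)$ lies in the corresponding $E_i$. By \eqref{trivial} we get $\mu(B)\le(1+2d^2)\beta/(3d^2)<\beta$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{From $[N]^d$ to short boxes}\label{boxes}
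The arithmetic input is the following proposition, which is proved in the appendix.

\begin{prop}\label{measure}
Let $N$ be large, $(\log N)^{L+\eps/2}\le M\le N$ and $C\le w\le(\log N)^c$. Let $W=\prod_{p\le w}p$ and $q\in\{1,W\}$. There is a function $\nu=\nu^{(w)}:\Z\to[0,\infty)$, equal to a constant $\nu^*\asymp\log N/\log w$ on the primes above $\sqrt N$, with the following properties.

Choose $n\in\{-N,\dots,N\}^d$ uniformly and put $\nu_i(x)=\nu(n_i+qx)$. Then $\E_n\bar\nu_i^{\,2}\ll1$, and outside an event of probability $O(w^{-c})$:
\begin{enumerate}
\item[(a)] the weight system is $w^{-c}$-pseudorandom.
\end{enumerate}
If $d=2$ and $q=1$, regard $\phi_i=\nu_i\1_{[M]}$ as a function on $G=\Z/2M\Z$. Then outside the same event:
\begin{enumerate}
\item[(b)] $\|\phi_i*\vartheta^{-1}\1_S\|_2\ll(\log\log(20/\vartheta))^C$ for every $S\subseteq G$ of density $\vartheta\ge M^{-c}$;
\item[(c)] $|\E_{x,y\in G}\,g_1(x)g_2(y)F(x+y)|\ll\|\widehat F\|_\infty^{1/2}+w^{-c}$ for all real functions with $|g_i|\le\phi_i$ and $|F|\le1$.
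\end{enumerate}
\end{prop}

Call $n$ \emph{good} if it lies outside the exceptional event. Suppose that $qM\le N$ and that $w\ge(3/\alpha)^C$. Remove from $A$ the points with a coordinate at most $\sqrt N$. At least half of $A$ remains, and we call this set $A'$. Put
\[
B_n=\{x\in[M]^d:\ n+qx\in A'\}.
\]
Each point of $A'$ occurs for exactly $M^d$ values of $n$, so the mean of $(\nu^*/M)^d|B_n|$ is $\gg\alpha(\log w)^{-d}$. This quantity is at most $\prod_i\bar\nu_i$, so by Cauchy--Schwarz the exceptional $n$ contribute $O(w^{-c})$ to its mean. For good $n$ it equals $\mu(B_n)\prod_i\bar\nu_i$. Therefore
\begin{equation}\label{mass}
\E_n\,\1_{n\text{ good}}\;\mu(B_n)\gg\alpha(\log w)^{-d}.
\end{equation}

For good $n$, each corner of $B_n$ contributes $\asymp(\nu^*)^{2d}M^{-d-1}$ to $\Lambda(B_n)$. The terms with $t=0$ contribute $O((\nu^*)^d/M)=O((\log N)^{-1/2})$ in total, because $L\ge d+1/2$. A corner of $A$ arises from at most $M^d$ values of $n$. Hence, if a proportion $\pi$ of all $n$ are good and satisfy $\Lambda(B_n)\ge\delta\ge(\log N)^{-1/4}$, then
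\begin{equation}\label{final}
\#\{\text{corners in $A$ of side at most }qM\}\gg\pi\delta\,\frac{MN^d}{(\log N)^{2d}}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Let $w$ be a large constant depending on $\alpha$, and take $q=W$ and $M=\lfloor H/W\rfloor$. The set $B_n$ is empty unless every $n_i$ is coprime to $W$, an event of probability $O((\log w)^{-d})$. By \eqref{mass}, a proportion $\gg\alpha(\log w)^{-d}$ of all $n$ are good and satisfy $\mu(B_n)\ge c\alpha$, where $c$ does not depend on $w$. We may therefore choose $w$ so large that Corollary \ref{relcorners} applies with $\beta=c\alpha$. The theorem follows from \eqref{final}. \qed

\subsection{Proof of Theorem \ref{plane}}
Take $q=1$ and $M=\lfloor H\rfloor$, and identify $Z=[2M]$ with $G=\Z/2M\Z$. Put
\[
\cL=\log(3/\alpha),\qquad w=\exp(C_1\cL^\kappa),\qquad k=\lceil\exp(Cw^2)\rceil,\qquad w'=k^{C},
\]
where $C_1$ is a large constant chosen last. We first assume that $w\le(\log N)^{c_1}$ for a small $c_1>0$. In case (i) this holds because $N$ is large.

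If $w^3<\log\log N$, then $w'=(\log N)^{o(1)}$, and we require good $n$ to be good for $\nu^{(w')}$ as well. This does not affect \eqref{mass}. Let $\beta=c\alpha/(\log w)^2$, and note that $\beta\ge1/w$. By \eqref{mass}, a proportion at least $\beta$ of all $n$ are good and have $\mu(B_n)\ge\beta$. Fix such an $n$ and write $B=B_n$. By \eqref{final} it is enough to show that $\Lambda(B)\ge1/w$.

\smallskip\noindent\textbf{Step 1: reduction to $k$ classes.}
The regularity lemma of Frieze and Kannan \cite{FrK} gives maps $a,b:[M]\to[k]$ such that the conditional expectation $g_0(a(x),b(y))$ of $\1_B$, with respect to $\mu$, is within $1/w$ of $\1_B$ in cut norm. Let $g_1(j,z)$ be the $\mu_2$-average of $f_1^B(\cdot,z)$ over the class $b=j$. Let $g_2(i,z)$ be the $\mu_1$-average of $f_2^B(\cdot,z)$ over the class $a=i$. Theorem \ref{gvn} gives
\[
\Lambda(B)=\Lambda(g_0,f_1^B,f_2^B)+O(w^{-c})=\int g_0g_1g_2+O(w^{-c}).
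\]
Let $T_l$ be the indicator function of $\{g_l\ge\beta/20\}$, and define $T$ by \eqref{Tform}. By \eqref{trivial}, the points $(x,y)\in B$ with $T(a(x),b(y),x+y)=0$ have measure at most $(1+4+4)\beta/20<\beta/2$.

Let $P_i$ be the set of $x\in[M]$ for which $n_i+x$ is a prime above $\sqrt N$. Then $B\subseteq P_1\times P_2$, so $\mu_i(P_i)\ge\beta$. From now on $x$ and $y$ are independent and uniform on $P_1$ and $P_2$, and $a=a(x)$, $b=b(y)$. We have
\begin{equation}\label{reduced}
\E\,T(a,b,x+y)\ge\beta/2,\qquad \Lambda(B)\ge c\beta^5\,\E_z\E\,T(a,b,z)-O(w^{-c}).
\end{equation}
The densities of $x$ and $y$ are at most $4\beta^{-1}\nu^*\1_{P_i}\le4\beta^{-1}\phi_i$, for $i=1$ and $i=2$ respectively.

\smallskip\noindent\textbf{Step 2: a crude smoothing.}
To \emph{smooth by} a set $S\subseteq G$ means to replace $x,y$ by $x+s$, $y-s'$, where $s,s'$ are new independent uniform elements of $S$. The variables $a,b$ are kept, so the two pairs stay independent and $\E_z\E\,T(a,b,z)$ does not change. We claim that we can arrange
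\begin{equation}\label{crude}
\E\,T(a,b,x+y)\ge\beta/3,\qquad\|\rho_x\|_2,\|\rho_y\|_2\le\exp(Cw^3).
\end{equation}
If $w^3\ge\log\log N$, this holds already, since $\nu^*\ll\log N$.

Otherwise let $\Gamma$ be the set of characters at which some $T(i,j,\cdot)$ has a Fourier coefficient of modulus at least $1/w'$. Then $|\Gamma|\le(kw')^2$. By the pigeonhole principle there is a set $S$ of density at least $\exp(-(w')^5)$ on which each character of $\Gamma$ varies by at most $1/w'$. For $s,s'\in S$, the function $F=T(i,j,\cdot+s-s')-T(i,j,\cdot)$ has $|F|\le1$ and $\|\widehat F\|_\infty\le2/w'$. On the primes above $\sqrt N$ we have $\nu^{(w)}\ll(\log w')\nu^{(w')}$. We apply Proposition \ref{measure}(c) for $\nu^{(w')}$ to each of the $k^2$ pairs of classes. It shows that smoothing by $S$ changes $\E\,T(a,b,x+y)$ by
\[
O\big(k^2\beta^{-2}(\log w')^2(w')^{-c}\big)\le\beta/6 .
\]
The density of $S$ is at least $M^{-c}$. In case (i) this is because $w'$ is fixed, and in case (ii) because $w'=(\log N)^{o(1)}$. So Proposition \ref{measure}(b), applied to $S$ and $-S$, bounds the new norms by $O(\beta^{-1}(\log w')^C)$. This proves \eqref{crude}.

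\smallskip\noindent\textbf{Step 3: an efficient smoothing.}
Apply Lemma \ref{periods} with $\xi=\beta/12$. By \eqref{crude}, the resulting set $S'$ has density at least $\exp(-w^9)$. This is at least $M^{-c}$ in both cases, provided $c_1$ is small. After smoothing by $S'$ we have $\E\,T(a,b,x+y)\ge\beta/4$. The two smoothings commute and neither increases $L^2$ norms. So Proposition \ref{measure}(b), applied to $\pm S'$, now gives
\[
\|\rho_x\|_2,\|\rho_y\|_2\ll\beta^{-1}(\log w)^C .
\]
Theorem \ref{model} and \eqref{reduced} yield
\[
\Lambda(B)\ge\exp\big(-C(\cL+\log\log w)^\kappa\big)-O(w^{-c}),
\]
with constants independent of $C_1$. We have $\cL+\log\log w\ll\cL\log C_1$, whereas $\log w=C_1\cL^\kappa$. Hence $\Lambda(B)\ge1/w$ if $C_1$ is large. This proves (i), and it proves (ii) when $w\le(\log N)^{c_1}$.

\smallskip\noindent\textbf{Step 4: small densities.}
In the remaining case of (ii) we have $\log\log N\ll\cL^\kappa$. Let $\alpha'=c\alpha/(\log N)^2$. For a proportion at least $\alpha'$ of all $n$, the set $(A-n)\cap[M]^2$ has density at least $\alpha'$ in $G^2$. Its corners modulo $2M$ are corners in $\Z^2$. By Lemma \ref{varn} it has at least $\delta M^3$ of them, trivial ones included, where
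\[
\delta=\exp\big(-C(\cL+\log\log N)^\kappa\big).
\]
The hypotheses of (ii) give $\delta\ge M^{-1/2}$, so the at most $M^2$ trivial corners are negligible. Summing over $n$, we find $\gg\alpha'\delta MN^2$ corners of side at most $H$. Since $\delta\ge\exp(-C\cL^{\kappa^2})$, the proof is complete. \qed

\subsection{Proof of Proposition \ref{limits}}
The upper bound sieve \cite{HR} shows that, for $t\ge1$, there are $O\big((t/\varphi(t))N/\log^2N\big)$ primes $p\le N$ with $p+t$ prime. Since $\sum_{t\le H}(t/\varphi(t))^d\ll H$, the first claim follows. The second follows by deleting one point from each corner, as in \cite{TZ2}.

For the third, Behrend's construction \cite{Be} gives a prime $\ell\ge\exp(c\log^2(1/\alpha))$ and a set $E\subseteq\Z/\ell\Z$ of density at least $2\alpha$ without nontrivial three-term progressions. For large $N$, the set $\{(p,p')\in\PP_N^2:p-p'\bmod\ell\in E\}$ has relative density at least $\alpha$. Each of its corners has $\ell\mid t$. By the same sieve bound it has $O(HN^2/(\ell\log^4N))$ corners of side at most $H$. \qed

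\appendix
\section{The sieve measure and pseudorandomness}

We prove Proposition \ref{measure}.

\subsection{A measure majorizing the primes}
We use the smooth weights of \cite[Appendix D]{GT2}, with the primes up to $w$ left out. Let $k_0=O(1)$ bound the number of forms in all the systems below, and let $R=N^{1/(8k_0)}$. Fix a smooth real function $\chi$ supported on $[-1,1]$ with $\chi(0)=1$. Writing $\boldsymbol\mu$ for the M\"obius function and $\mathcal M$ for the mean of a periodic function, put
\[
\lambda(n)=\sum_{\ell\mid n,\ (\ell,W)=1}\boldsymbol\mu(\ell)\,\chi\Big(\frac{\log\ell}{\log R}\Big),\qquad \nu=\frac{\lambda^2}{\mathcal M(\lambda^2)} .
\]
Thus $\nu^*=1/\mathcal M(\lambda^2)$. For $h\ne0$ let $\tau(h)=\sum_{p\mid h,\,p>w}1/p$. We have $e^{\tau(h)}\ll\log M$ for $0<|h|\ll M$. Expanding $e^{r\tau(h)}$ as a sum over the divisors of $h$ gives
\begin{equation}\label{tau}
\E_{h\in[Y]}\,e^{r\tau(h)}\le\prod_{p>w}\Big(1+\frac{e^{r/p}-1}{p}\Big)\qquad(r\ge0,\ Y\in\{1,2,\dots\}).
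\end{equation}
The product is $1+O(1/w)$ for bounded $r$, and it is at most $(C\log r)^r$ for all $r\ge2$.

\begin{lem}\label{corr}
We have $\nu^*\asymp\log N/\log w$. Let the integers $h_1,\dots,h_k$, where $k\le k_0$, take exactly $k'$ values, and put $\tau_0=1/w+\sum_{h_i\ne h_j}\tau(h_i-h_j)$. Then
\[
\E_{|n|\le N}\prod_{j=1}^k\nu(n+h_j)=
\begin{cases}1+O(\tau_0e^{C\tau_0})&\text{if }k'=k,\\ O\big((\log N)^{k-k'}e^{C\tau_0}\big)&\text{in all cases.}\end{cases}
\]
Moreover, for $0<|h|\le M$, the variance over $|n|\le N$ of $r_n(h)=\E_{x\in[M]}\nu(n+x)\nu(n+x+h)$ is $O(M^{-c})$.
\end{lem}

\begin{proof}
Expanding the divisor sums shows that the average of $\prod_j\lambda(n+h_j)^2$ differs from its periodic mean by $O(R^{2k}/N)$. This is negligible, so we work with $\mathcal M$. Write $e^t\chi(t)=\int\psi(\xi)e^{-it\xi}d\xi$ with $\psi$ rapidly decreasing. Let $s_j=(1+i\xi_j)/\log R$, define $s_j'$ likewise, and put $b_j(p)=(1-p^{-s_j})(1-p^{-s_j'})$. By the Chinese remainder theorem,
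\begin{equation}\label{euler}
\mathcal M\prod_j\lambda(n+h_j)^2=\int\prod_{p>w}E_p\ \prod_j\psi(\xi_j)\psi(\xi_j')\,d\xi_j\,d\xi_j',\qquad E_p=\E_{n\bmod p}\prod_{j:\,p\mid n+h_j}b_j(p).
\end{equation}
Let $I$ run over the $k'$ classes of indices with equal $h_j$, and let $E_{p,I}=1+\big(\prod_{j\in I}b_j(p)-1\big)/p$. The ratio $E_p/\prod_IE_{p,I}$ is $1+O(1/p)$ if $p$ divides a nonzero difference $h_i-h_j$, and it is $1+O(1/p^2)$ otherwise. Hence
\[
\prod_{p>w}E_p=\big(1+O(\tau_0e^{C\tau_0})\big)\prod_I\prod_{p>w}E_{p,I}.
\]
Fix $j\in I$. For $p\le R$ we have $|E_{p,I}|\le1-1/p+O(\min(1,|s_j|\log p)/p)$. For $p>R$ we have $E_{p,I}=1+O(p^{-1-1/\log R})$. By Mertens' estimates,
\[
\Big|\prod_{p>w}E_{p,I}\Big|\ll\frac{\log w}{\log R}\,(2+|\xi_j|)^C .
\]
The case $k=1$ gives $\mathcal M(\lambda^2)\ll\log w/\log R$. The reverse inequality holds because $\lambda(n)=1$ when $n$ has no prime factor in $(w,R]$. This proves the estimate for $\nu^*$ and the upper bound. If $k'=k$, the main term in \eqref{euler} factors and equals $\mathcal M(\lambda^2)^k$ exactly, which gives the asymptotic formula.

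The second moment of $r_n(h)$ is the average, over $t=x-x'$ with $x,x'\in[M]$, of the correlation with shifts $0,h,t,t+h$. Put $D_t=t(t^2-h^2)$. The values of $t$ with $D_t=0$ contribute $O((\log N)^2(\log M)^C/M)=O(M^{-c})$. For the others write $E_p=E_p'E_p''(1+\varrho_p(t))$, where $E_p',E_p''$ are the local factors of the first and the second pair of shifts. These do not depend on $t$. The function $\varrho_p$ has period $p$ and mean zero, and $|\varrho_p(t)|\ll(p,D_t)/p^2$.

Expand $\prod_{p>w}(1+\varrho_p)=\sum_\ell\varrho_\ell$ over squarefree $\ell$ coprime to $W$. The terms with $\ell>\sqrt M$ are bounded in total by
\[
M^{-1/4}\prod_{p>w}\big(1+\sqrt p\,|\varrho_p(t)|\big)\ll M^{-1/5},
\]
by the divisor bound. For $1<\ell\le\sqrt M$, the function $\varrho_\ell$ has period $\ell$, mean zero and modulus at most $\ell^{-1/2}$. Its average over the $t$ with $D_t\neq0$ is therefore $O(\sqrt\ell/M)$. So the average of the product is $1+O(M^{-1/5})$, uniformly in the $\xi_j,\xi_j'$. Inserting this in \eqref{euler} gives $\E_nr_n(h)^2=(\E_nr_n(h))^2+O(M^{-c})$.
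\end{proof}

\subsection{Systems of linear forms}
A \emph{system} $\Psi$ is a family of $O(1)$ linear forms with bounded integer coefficients, in $O(1)$ variables. Each form $\psi$ has a colour $i(\psi)\in[d]$, and forms of the same colour are distinct. The variables $v$ are independent and uniform on intervals that contain at least $M$ integers and lie in $[-CM,CM]$. Put $\nu_\Psi(v)=\prod_{\psi\in\Psi}\nu_{i(\psi)}(\psi(v))$.

The \emph{defect} of $v$ is $|\Psi|$ minus the number of distinct pairs $(i(\psi),\psi(v))$. It is nonzero with probability $O(1/M)$. A set $\Omega$ of points $v$ is \emph{admissible} if
\[
\Pr(v\in\Omega\text{ and $v$ has defect }j)\ll M^{-j/L'}\qquad\text{for all }j\ge1 .
\]

\begin{lem}\label{lf}
If $\Omega$ is admissible for $\Psi$ and $\Psi'\subseteq\Psi$, then $\E_v\1_\Omega(v)\,|\E_n\nu_{\Psi'}(v)-1|\ll1/w$.
\end{lem}

\begin{proof}
The $n_i$ are independent and $\tau(qh)=\tau(h)$, so Lemma \ref{corr} applies to each colour. The points of defect $j\ge1$ contribute
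\[
\ll(\log N)^j(\log M)^CM^{-j/L'}\ll M^{-c}\le1/w .
\]
At a point of defect zero the error is $O\big(1/w+\sum(e^{C\tau(\psi(v)-\psi'(v))}-1)\big)$, where the sum is over pairs of forms of the same colour. Each difference is $O(M)$ and takes any given value with probability at most $1/M$. Now use \eqref{tau}.
\end{proof}

We use the lemma in two ways. First, a subset of $\Omega$ of probability $O(1/M)$ has expected $\nu_{\Psi'}$-weight $O(1/w)$. Second, a signed sum of products $\nu_{\Psi'}$ whose signs add up to zero has expected integral $O(1/w)$ over any fixed subset of $\Omega$. The next two lemmas supply admissible sets.

\begin{lem}\label{cells}
For the forms of one cell, or of two cells in disjoint variables, the whole space is admissible.
\end{lem}

\begin{proof}
Let $F$ be an affine subspace of codimension $r$ in the variables of one cell. We claim that the $2^{d-1}+2$ forms of colour $i$ have at least $2^{d-1}+2-2^{d-2}r$ distinct non-constant restrictions to $F$. These forms span a space of dimension $d+2$, so there are at least $d+2-r$ such restrictions. This is enough if $r\ge2$.

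Let $r=1$, so that $F$ is a level set of a linear form $\phi$. A form is constant on $F$ only if it is proportional to $\phi$, and two forms agree on $F$ only if their difference is proportional to $\phi$. Among the forms of colour $i$ and their differences, the only directions that arise in more than one way are differences of two face forms. For any other direction of $\phi$ we lose at most one restriction. For such a difference, the face forms are identified in disjoint pairs, since no three vertices of a cube are collinear, and we lose at most $2^{d-2}$. This proves the claim.

Now reveal the cells one at a time. The variables of the current cell lie in the affine subspace $F$ defined by all the equalities that they satisfy, either between two forms of one colour, or between a form and an earlier value of its colour. Given the earlier values there are $O(1)$ possible $F$, and one of codimension $r$ has probability at most $M^{-r}$. Forms with distinct non-constant restrictions to $F$ take distinct new values. So the cell adds at most $d2^{d-2}r\le Lr$ to the defect.
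\end{proof}

\begin{lem}\label{cyclic}
Split the variables into groups $u$, $y_s$, $z_s$ $(s\in\Z/m\Z)$. Let $\Psi$ be the disjoint union of a set $\Phi$ of forms in $u$ and of blocks $\Phi_s$ of forms in $u,y_{s-1},z_s,y_s$. Suppose that any $j$ forms of $\Phi_s$ have rank at least $j/L$ as functions of $(z_s,y_s)$. Let $\Omega$ be the set where, for every $s$, no two forms of the same colour in $\Phi\cup\Phi_s$ agree. Then $\Omega$ is admissible.
\end{lem}

\begin{proof}
Fix one of the $O(1)$ partitions of $\Psi$ by colour and value that occur in $\Omega$, and let its defect be $j$. The forms of $\Phi$ are singletons, and at most $2j$ forms are not singletons. So some block contains at most $2j/m$ of the latter. After a rotation we may assume that it is $\Phi_m$. Delete this block, leaving a defect of at least $j(1-2/m)$.

Reveal $u$ and $y_0=y_m$, and then $(z_s,y_s)$ for $s=1,\dots,m-1$. Let $j_s$ be the number of forms of $\Phi_s$ whose class meets an earlier block. No class meets a block twice, so $\sum_sj_s\ge j(1-2/m)$. At step $s$ these $j_s$ forms must take prescribed values, which has probability at most $M^{-j_s/L}$. The product of these bounds is at most $M^{-j/L'}$.
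\end{proof}

\subsection{Proof of Proposition \ref{measure}(a)}
In this subsection we integrate against the unnormalized measures $\nu_i(x)/M$ on $X_i$. This is harmless once $\bar\nu_i=1+O(w^{-c})$. All exceptional events come from Markov's inequality.

\smallskip\noindent\emph{Condition} (P1).
Let $I$ be $\bar\nu_i$ or the integral of a subproduct of $U$. Lemmas \ref{lf} and \ref{cells} give $\E_n(I-1)^2\ll1/w$. In particular $\E_n\bar\nu_i^{\,2}\ll1$. They also show that the non-generic cells have expected weight $O(1/w)$.

\smallskip\noindent\emph{Condition} (P2).
Apply Lemma \ref{cs} with $J=[d]\setminus\{i\}$, $Y=Z$ and $W_j=1$, absorbing into $\phi$ the test function that omits $z$. This gives
\[
\|V_i-1\|_\cut^{2^{d-1}}\ll\int\Big|\E_z\prod_{\omega\in\{0,1\}^J}\big(V_i(x^\omega,z)-1\big)\Big| .
\]
By Lemmas \ref{lf} and \ref{cells}, the pairs $x^0,x^1$ for which the sums $\sum_{j\in J}x_j^{\omega_j}$ are not all distinct contribute $O(1/w)$ in expectation. On the other pairs we apply Cauchy--Schwarz, which introduces a second apex. The resulting system has defect at most $2^{d-1}\le L$ there, so this set is admissible. By Lemma \ref{lf} the mean square is $O(1/w)$.

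\smallskip\noindent\emph{Condition} (P3): \emph{the ladder.}
Put $P=2^{d-2}$ and $Q=(d-2)2^{d-3}$, so that $L=2P+2Q+1/2$. Regard the forms of a cell as functions of its apex $z$, one vertex $a\in X_1$ and one vertex $b\in X_2$. The non-constant ones have the following linear parts:
\begin{equation}\label{table}
\begin{array}{c|cccccc}
\text{linear part}&a&b&z&z-a&z-b&z-a-b\\\hline
\text{number of forms}&1&1&2P+Q&P+Q&P+Q&Q
\end{array}
\end{equation}
There are $2L+1\le3L$ such forms. A subset of rank two omits at least one of them, and a subset of rank one has at most $2P+Q\le L$ elements. So Lemma \ref{cyclic} applies with $y_r=(a_r,b_r)$. It shows that the set of ladders all of whose cells are generic is admissible.

Let $\iota'$ be the indicator function of this set, and let $\iota\le\iota'$ be that of the ladders of defect zero. Let $\zeta=(\zeta_r)$ be the apexes, and let $\mathbf U$ be the product of $U$ over the $m$ cells. Then $\Theta_u=\E_\zeta\,\iota'\mathbf U$, so
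\[
\Theta_u-1=\Xi_u+\E_\zeta(\iota'-\iota)\mathbf U-\E_\zeta(1-\iota),\qquad\text{where }\ \Xi_u(\gamma,\gamma')=\E_\zeta\,\iota\cdot(\mathbf U-1).
\]
The last two terms have expected $L^1$ norm $O(1/w)$ in $(u,\gamma,\gamma')$, by Lemma \ref{lf}. For the very last one we use the system of vertex forms alone, for which the whole space is admissible. It remains to bound the operator norm of $\Xi_u$.

\smallskip\noindent\emph{Condition} (P3): \emph{the torus.}
We have $\|\Xi_u\|_\op^m\le\tr(\Xi_u\Xi_u^*)^{m/2}$. The integral of this trace over $u$ is an average over $u$, over $m$ rails $y_s$ of alternating type, and over the apexes $z_s$ of a ladder between $y_{s-1}$ and $y_s$. The integrand is the product of the vertex weights and of $\prod_s\iota_s(\mathbf U_s-1)$. Let $\Phi_s$ consist of the forms of the $s$th ladder that involve $z_s$ or $y_s$. We check the hypothesis of Lemma \ref{cyclic}.

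Write $y_s=(v_r)$ and $z_s=(\zeta_r)$. The cell with apex $\zeta_r$ meets the rail $y_s$ in $v_{r-1}$ and $v_r$, one from $X_1$ and one from $X_2$. By \eqref{table}, the linear parts of the forms of $\Phi_s$ fall into five families indexed by $r$:
\[
\begin{array}{c|ccccc}
\text{family}&1&2&3&4&5\\\hline
\text{linear part}&v_r&\zeta_r&\zeta_r-v_{r-1}-v_r&\zeta_r-v_{r-1}&\zeta_r-v_r\\
\text{forms for each }r&1&2P+Q&Q&P+Q&P+Q
\end{array}
\]
Any one of the families $1,2,3$ together with any one of the families $4,5$ is a basis of the forms in these $2m$ variables. So are the families $1$ and $2$ together. Take a subset of $\Phi_s$ of rank $\varrho$, and let $k_l$ be the number of $r$ that it uses in family $l$. Then $k_1+k_2\le\varrho$ and $\max(k_1,k_2,k_3)+\max(k_4,k_5)\le\varrho$. The size of the subset is at most
\begin{align*}
&k_1+(2P+Q)k_2+Qk_3+(P+Q)(k_4+k_5)\\
&\qquad\le\tfrac12(k_1+k_2)+(2P+2Q)\big(\max(k_1,k_2,k_3)+\max(k_4,k_5)\big)\le L\varrho .
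\end{align*}
So the support of $\prod_s\iota_s$ is admissible. Expanding $\prod_s(\mathbf U_s-1)$ and using Lemma \ref{lf}, we get $\E_n\int\|\Xi_u\|_\op^m\,du\ll1/w$. The inequalities of Markov and H\"older now give (P3). \qed

\subsection{Proof of Proposition \ref{measure}(b) and (c)}
By Lemma \ref{corr} and Markov's inequality, outside an event of probability $O(M^{-c})$ we have
\[
r_{n_i}(h)\le Ce^{C\tau(h)}+\mathcal E(h)\quad(-M<h\le M),\qquad \mathcal E\ge0,\quad\E_h\,\mathcal E(h)\le M^{-c}.
\]
Here we put $\tau(0)=0$, and the term $h=0$ is included in $\mathcal E$, since $\E_nr_n(0)\ll\log N$. The autocorrelation of $\phi_i$ on $G$ is at most $r_{n_i}$. The autocorrelation $\varsigma$ of $\vartheta^{-1}\1_S$ has mean $1$ and is at most $1/\vartheta$. For $r\ge2$, H\"older's inequality and \eqref{tau} give
\[
\|\phi_i*\vartheta^{-1}\1_S\|_2^2\le\E_h\,r_{n_i}(h)\varsigma(h)\ll\vartheta^{-1/r}(\log r)^C+M^{-c}/\vartheta .
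\]
Taking $r=\log(20/\vartheta)$ proves (b).

For (c), two applications of Cauchy--Schwarz bound the fourth power of the left side by a constant times
\[
\E_{x,x',y,y'\in[M]}\ \nu_1(x)\nu_1(x')\nu_2(y)\nu_2(y')\,F(x+y)F(x'+y')F(x'+y)F(x+y').
\]
Without the weights this is $\ll\sum|\widehat F|^4\le\|\widehat F\|_\infty^2$, as one sees by extending first $x,x'$ and then $y,y'$ to $G$ by positivity. We estimate the effect of removing the weights. The terms with $x=x'$ or $y=y'$ have expected weight $O(1/w)$.

For the other terms put $u=x+x'+y+y'\in[4M]$, $z=x+y$ and $z'=x'+y$. The product of the four values of $F$ is $F(z)F(u-z)\cdot F(z')F(u-z')$. So the effect is $O(\E_u\|\Upsilon_u\|_\op)$, where $\Upsilon_u$ is the symmetric kernel on $[2M]$ given by
\[
\Upsilon_u(z,z')=\E_{y\in[M]}\ \iota\cdot\big(\nu_1(z-y)\,\nu_1(z'-y)\,\nu_2(y)\,\nu_2(u-z-z'+y)-1\big).
\]
Here $\iota$ indicates that the four arguments lie in $[M]$ and that those of the same colour are distinct. As functions of $(y,z')$, two of the four forms are parallel to $y$ and two to $z'-y$. Since $2\le L$, Lemma \ref{cyclic} applies to the system that arises from $\tr\Upsilon_u^m$. Lemma \ref{lf} gives $\E_n\E_u\tr\Upsilon_u^m\ll1/w$. Hence $\E_u\|\Upsilon_u\|_\op\ll w^{-c}$ outside an event of probability $O(w^{-c})$, and this event does not depend on $F$, $g_1$ or $g_2$. \qed

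\end{document}
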